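# One Favorite Is Almost Enough: Optimal Procurement Design with Many Firms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A buyer awards a contract to one of $n$ identical firms, whose contractible quality requires a sunk investment. She may gain by favoring some of them. We study this problem for any number of firms, with no separability or curvature conditions on costs. An optimal mechanism ranks the firms in advance and, under smoothness, is a scoring auction with side payments. Computing its payoff is NP-hard, and so is deciding whether favoritism helps at all.

Our main result is that little favoritism is ever needed. Singling out $k$ firms and treating the others equally secures the fraction
$$\frac{k+\sqrt{k(k+1)}}{2k+1}$$
of the optimal gain over a price-only auction, and this constant is sharp for every $k$. The guarantee is zero with no favorite, 80.47% with one and 88.99% with two. If the firms may be sorted into $r$ classes, the worst-case loss is of exact order $1/r^2$.

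**JEL Classification:** D44, D82, H57

## 1 Introduction

Public buyers often reward things that a supplier must acquire before knowing whether it will win, such as certified staff, a prototype or a track record. Competition then identifies the efficient supplier, but leaves every loser with a wasted investment. The buyer ultimately pays for this waste. She may therefore do better by announcing that some firms are preferred, even when all firms look alike.

Andreyanov, Krasikov and Suzdaltsev (2024), henceforth AKS, made this point for scoring auctions. With two firms, separable costs and a curvature condition, they found that the optimum favors one firm through a score floor or a score ceiling. Their analysis raises three questions. What does the optimal mechanism look like in general? Can it be found? And how many firms must receive special treatment, given that a procurement code can hardly contain a separate rule for each?

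We answer these questions for any number of firms, keeping only the monotonicity and single-crossing assumptions of AKS. In Section 3 we show that favoritism can always take the form of a ranking: a higher-ranked firm wins more often, invests more and earns more, at every type. With smooth costs, a first-score auction with side payments implements the optimum, see Theorem 1.

Our main result, Theorem 2, measures the value of each additional favorite. Take as the unit the buyer's gain from replacing a price-only auction with the optimal mechanism. The best symmetric mechanism may deliver an arbitrarily small part of this gain. A mechanism with one favorite always delivers at least $(1+\sqrt2)/3$ of it, however many firms there are. We find the exact guarantee for every number of favorites. Theorem 3 allows the buyer to sort the firms into $r$ classes of any sizes, and shows that the worst-case loss is of order $1/r^2$.

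The proof views the buyer's problem as a continuum of entry problems, one for each level of surplus. We scale down entry in the optimal mechanism and average it within classes. A new inequality for independent trials shows that the duplication saved by scaling pays for the duplication created by averaging.

Section 5 explains why a general explicit solution should not be expected. Computing the optimal payoff is NP-hard already in the separable model of AKS. With type-dependent investment costs, it is NP-hard even to tell whether a symmetric mechanism is optimal, see Theorem 4.

Finally, we extend the guarantee to several groups of firms and to a buyer with an outside option. We also show how to compute a nearly optimal mechanism in a number of steps that does not depend on $n$.

### 1.1 Related literature

The theory of scoring auctions begins with Che (1993), where only the winner bears costs. Celik and Yilankaya (2009) show that costly participation can make asymmetric auctions optimal for symmetric bidders. Zhang (2017) solves a two-bidder model with quadratic investment costs. Gershkov, Moldovanu, Strack and Zhang (2021) find the optimal symmetric mechanism with endogenous valuations, and give a sufficient condition for it to be optimal overall.

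The closest work is Andreyanov, Krasikov and Suzdaltsev (2026). They show that extremal interim allocations are induced by scores, and they solve the problem for any number of bidders under a regularity condition that makes first-order conditions sufficient. They also report a companion solution of the general symmetric two-bidder problem. We impose no counterpart of that condition. The optimality of some score allocation is thus due to them. The ranking and the first-score implementation in Theorem 1, and Theorems 2–4, are to our knowledge new.

We borrow two ideas. AKS integrate over levels of surplus in the case without private information, and we extend this device to the full model. The fact that equalizing success probabilities makes the number of successes more dispersed goes back to Hoeffding (1956). Our Lemma 3 determines a reduction in those probabilities that compensates for it.

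Our question is in the spirit of Hartline and Roughgarden (2009) and Alaei et al. (2019), who bound the loss from treating *different* bidders alike. Here the firms are identical, and the mechanism itself creates their differences. Cai, Li and Wu (2024) prove a hardness result for another auction problem with endogenous distributions, that of information disclosure.

### 1.2 Organization of the paper

Section 2 presents the model and Section 3 the optimal mechanisms. Section 4 measures the value of favoritism, and Section 5 establishes intractability. Section 6 contains additional results and Section 7 concludes. Proofs are in Appendices A–D.

## 2 Setup

A buyer must award one contract to one of $n\ge2$ firms. Types $\theta_i$ are independent and private. We measure them in quantiles, so they are uniform on $[0,1]$, and low types are efficient. Quality lies in a compact set $Q\subset\mathbb R_+$ that contains $0$.

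The buyer first announces a mechanism. Each firm then learns its type, chooses a quality $q_i$ and sends a message. The winning probabilities $z_i$ and the transfers $t_i$ may depend on all messages and qualities. Firm $i$ earns
$$t_i-z_iC^P(q_i,\theta_i)-C^I(q_i,\theta_i),$$
and the buyer earns $\sum_i(z_iV(q_i)-t_i)$. The buyer selects a Bayes–Nash equilibrium in which every type has a nonnegative expected profit.

The functions $V,C^P,C^I$ are continuous. Costs are Lipschitz in $\theta$, uniformly in $q$, and continuously differentiable in $\theta$ except at finitely many types. There $C_\theta$ denotes the left derivative. The **virtual costs** are
$$\tilde C^P=C^P+\theta C^P_\theta,\qquad \tilde C^I=C^I+\theta C^I_\theta .$$

**Assumption 1.**

1. $C^I(0,\theta)=0$, and $\tilde C^I$ is nondecreasing in $q$.
2. $\tilde C^P$ and $\tilde C^I$ are nondecreasing in $\theta$ and have increasing differences in $(q,\theta)$.

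We maintain this assumption throughout. Actual costs inherit these properties, since $C(q,\theta)$ is the average of $\tilde C(q,\cdot)$ over $[0,\theta]$. The standing assumptions of AKS imply ours, and their Inada condition bounds the relevant qualities. We call an environment **separable** if $V(q)=q$, $C^P$ depends only on $\theta$, and $C^I=g(q)$ depends only on $q$.

### 2.1 Benchmarks

Let $\mathcal P$ be a partition of the firms into **classes**. We write $U(\mathcal P)$ for the buyer's best payoff when the mechanism and its equilibrium must be invariant under permutations within each class. The partition is fixed before the firms invest. We use four benchmarks:

- $U^*$ is the unrestricted optimum, where all classes are singletons.
- $U_k$ is the optimum with **$k$ favorites**, that is, $k$ singletons and one class of all other firms. Thus $U_0$ is the symmetric optimum.
- $U^{(r)}$ is the optimum over all partitions into at most $r$ classes.
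- $\underline U$ is the payoff from a lowest-price auction in which all qualities are zero.

With the **virtual production surplus** $x(q,\theta)=V(q)-\tilde C^P(q,\theta)$, revenue equivalence gives $\underline U=\mathbb E\max_i x(0,\theta_i)$.

### 2.2 Problem relaxation

Define
$$\varphi(z,\theta)=\max_{q\in Q}\ \big\{z\,x(q,\theta)-\tilde C^I(q,\theta)\big\}.\tag{1}$$
Let $\hat q(z,\theta)$ be the smallest maximizer, and put $X(z,\theta)=x(\hat q(z,\theta),\theta)$.

**Lemma 1.** *Both $\hat q$ and $X$ are nondecreasing in $z$ and nonincreasing in $\theta$. Moreover, $X(z,\theta)\ge x(0,\theta)$ and $\varphi(z,\theta)=\int_0^zX(z',\theta)\,dz'$.*

From now on $z_i(\theta)$, $q_i(\theta)$ and $\Pi_i(\theta)$ denote the interim winning probability, the quality and the expected profit of firm $i$ with type $\theta$.

**Lemma 2.** *In every mechanism the buyer's payoff is at most $\sum_i\int_0^1\varphi(z_i(\theta),\theta)\,d\theta$. For any allocation with nonincreasing $z_i$, some mechanism attains this bound, with $q_i(\theta)=\hat q(z_i(\theta),\theta)$.*

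## 3 Optimal mechanisms

### 3.1 Optimal outcomes

The values of $X$ lie between $\underline x=x(0,1)$ and $\bar x=\max_qx(q,0)$. For a **level** $y\in[\underline x,\bar x]$, define
$$c(y,\theta)=\operatorname{Leb}\{z\in[0,1]:X(z,\theta)\le y\},\qquad K(y,p)=\int_0^pc(y,\theta)\,d\theta.\tag{2}$$
One can read $c(y,\theta)\in[0,1]$ as the cost to type $\theta$ of "entering" level $y$. It is nondecreasing in $\theta$, so $K$ is convex in $p$.

A **profile** is a list of nonincreasing functions $p_i:[\underline x,\bar x]\to[0,1]$. Here $p_i(y)$ is the probability that firm $i$ enters level $y$. The value of a profile is
$$W(\mathbf p)=\underline x+\int_{\underline x}^{\bar x}\Big[1-\prod_i(1-p_i(y))-\sum_iK(y,p_i(y))\Big]dy.\tag{3}$$
At each level the buyer gains one unit if anyone enters, and pays for all entrants.

A profile **induces** the following outcome. Firm $i$ has the index
$$x_i(\theta)=\sup\{y:p_i(y)>\theta\},$$
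with $\sup\emptyset=\underline x$, and the highest index wins. Ties go to the class listed first, and are broken uniformly within a class. Qualities and profits are as in Lemma 2.

**Proposition 1.** *$U(\mathcal P)$ is the maximum of $W$ over profiles that are equal within each class. The outcome induced by a maximizer attains it.*

Two observations will be useful. First, the integrand in (3) has slope $\prod_{j\ne i}(1-p_j)-c(y,p_i)$ in $p_i$. Hence:

> (★) The integrand does not fall if we admit types with $c=0$ or drop types with $c=1$.

Second, let $p^0(y)=\Pr(x(0,\theta)>y)$. Lemma 1 gives $K(y,p^0(y))=0$, so $W(p^0,\dots,p^0)=\underline U$. By (★), we may always assume that $p_i\ge p^0$.

### 3.2 Implementation

In a **first-score auction with side payments**, firm $i$ freely chooses a quality $q$ and a price. Its score is $s_i(q)$ minus the price. Scores outside an announced set are rejected. The highest remaining score wins, and the winner is paid its price. A firm with an accepted score $S$ also receives $b_i(S)\in\mathbb R$, whether or not it wins. The score floors and ceilings of AKS, with their bonuses and kickbacks, are rules of this kind.

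**Assumption 2.** $Q$ is an interval, $V,C^P,C^I$ are twice continuously differentiable, and $C^I$ is convex in $q$.

**Proposition 2.** *Under Assumption 2, the outcome induced by any profile is an equilibrium outcome of a first-score auction with side payments. Firms in the same class face the same rules.*

For $q<q_i(0)$, the scoring rule has the slope
$$s_i'(q)=\sup_{\theta:\,q_i(\theta)>q}\Big\{C^P_q(q,\theta)+\frac{C^I_q(q,\theta)}{z_i(\theta)}\Big\}.\tag{4}$$
This extends the symmetric rule of AKS to schedules with jumps and pooling. The proof covers all joint deviations in price and quality.

**Theorem 1.** *An optimal mechanism exists for every $n$. It can be chosen so that the highest index wins and, for every $\theta$,*
$$z_1(\theta)\ge\dots\ge z_n(\theta),\qquad q_1(\theta)\ge\dots\ge q_n(\theta),\qquad \Pi_1(\theta)\ge\dots\ge\Pi_n(\theta).$$
*Under Assumption 2, it can be taken to be a first-score auction with side payments.*

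Assumption 2 is not used in the rest of the paper.

## 4 The value of favoritism

### 4.1 A few favorites

Define
$$\rho_k=\frac{k+\sqrt{k(k+1)}}{2k+1}.\tag{5}$$

**Theorem 2.** *For every number of firms and every $k\ge0$,*
$$U_k-\underline U\ \ge\ \rho_k\,(U^*-\underline U).$$
*For each $k$, no larger constant is valid, even among separable environments.*

| Favorites $k$ | 0 | 1 | 2 | 3 | 5 | 10 |
|---|---|---|---|---|---|---|
| Guarantee $\rho_k$ | 0 | 0.8047 | 0.8899 | 0.9234 | 0.9525 | 0.9756 |

For large $k$, the loss $1-\rho_k$ is approximately $1/(4k)$.

### 4.2 Stretching and averaging

The guarantee follows from a construction that applies to any partition. Take integers $0=N_0<N_1<\dots<N_r=n$. Let class $b$ consist of the $n_b=N_b-N_{b-1}$ firms $N_{b-1}+1,\dots,N_b$, and fix $\rho\in(0,1]$.

Rank the firms as in Theorem 1 and place firm $i$ on the interval $(i-1,i]$. Fill the half-line beyond $n$ with firms that do not invest. Assign to class $b$ the **window** $(N_{b-1}/\rho,\ N_b/\rho]$, and give its members the average entry probability over that window.

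By convexity, costs fall to at most a fraction $\rho$ of their optimal level. The difficulty is to retain a fraction $\rho$ of the benefit, because averaging makes duplicate entry more likely. However, scaling entry by $\rho$ scales pairwise duplication by $\rho^2$, which leaves some slack. The slack is enough under the following condition: for each integer $j\in\{1,\dots,n\}$, with $m=\rho j$ and with $b$ such that $N_{b-1}<m\le N_b$,
$$\frac{(m-N_{b-1})(N_b-m)}{n_b}\ \le\ m(j-m).\tag{6}$$

**Lemma 3.** *Suppose (6) holds, and let $1\ge a_1\ge\dots\ge a_n\ge0$. Put $a(s)=a_{\lceil s\rceil}$ for $0<s\le n$ and $a(s)=0$ for $s>n$. Let $\bar a_b$ be the average of $a$ over window $b$. Then*
$$\prod_b(1-\bar a_b)^{n_b}\ \le\ 1-\rho+\rho\prod_i(1-a_i).$$

Condition (6) is what this inequality requires, to second order, when $j$ firms enter with the same small probability and the others stay out. The lemma says that no other configuration is worse.

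**Proposition 3.** *If (6) holds, then $U(\mathcal P)-\underline U\ge\rho\,(U^*-\underline U)$.*

### 4.3 Example: rare efficient firms

Let $m:[0,1]\to[0,n-1)$ be continuous and nonincreasing, and let $\delta>0$ be small. Consider the separable environment
$$Q=[0,1],\qquad g(q)=\int_0^q(1-\delta m(y))\,dy,\qquad \tilde C^P(\theta)=\mathbb I(\theta>\delta).$$
A firm is efficient with probability $\delta$, and investment pays only if the firm is nearly certain to win.

**Lemma 4.** *For every partition $\mathcal P$,*
$$\lim_{\delta\to0}\frac{U(\mathcal P)-\underline U}{\delta^2}=\max\int_0^1\Big[m\mu-\frac{\mu^2}2+\frac12\sum_i\pi_i^2\Big]dy,\qquad\mu=\sum_i\pi_i.\tag{7}$$
*The maximum is over nonincreasing $\pi_i:[0,1]\to[0,1]$ that are equal within each class.*

The last term in (7) rewards concentrating investment in a few firms. The worst case for $k$ favorites has the constant $m=k+\sqrt{k(k+1)}$. The buyer would then like exactly $2k+1$ firms to invest when efficient, but can single out only $k$.

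The kinks and weak inequalities in this example are inessential. By Lemma 2, perturbing the primitives changes each $U(\mathcal P)$ by at most $n\int\sup_z|\Delta\varphi(z,\theta)|\,d\theta$. The constants therefore remain sharp among smooth environments.

### 4.4 A few classes

The buyer can also use classes of intermediate size, including a class that is excluded altogether.

**Theorem 3.** *For all $n$ and $r$,*
$$U^*-U^{(r)}\le\frac{3}{r^2}\,(U^*-\underline U),$$
*and a partition that depends only on $n$ and $r$ achieves this. Conversely, for every $r$ there is a separable environment with quadratic $g$ in which*
$$U^*-U^{(r)}\ge\frac1{20(r+1)^2}\,(U^*-\underline U)>0.$$

The classes in the proof are small at the top of the ranking and large at the bottom. For example, classes of sizes $1,1,1,1,1,2,2,4,12$ and one class of all remaining firms guarantee 98%. The converse also shows that no fixed number of classes is exactly optimal in all environments.

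## 5 Intractability of the exact optimum

Without investment costs, the optimum is found by ranking virtual costs (Myerson, 1981; Che, 1993). One might hope for a similar procedure here. We show that none runs in polynomial time unless $\mathrm P=\mathrm{NP}$.

In the next theorem, virtual costs are step functions of $\theta$, the primitives are described by rational numbers in binary, and $n$ is given in unary.

**Theorem 4.**

1. *It is NP-hard to decide whether $U^*$ exceeds a given number. This holds even in separable environments where $g$ is convex and equals $q^2/2$ outside one interval.*
2. *It is NP-hard to decide whether $U^*>U_0$, that is, whether favoritism strictly helps. This holds even when $Q=\{0,1\}$ and $C^P=0$.*

A firm's incentive to invest depends on the total entry of its rivals. To fine-tune that total, the buyer must solve a subset-sum problem. The payoff differences in the proof are exponentially small, so the theorem concerns exact optimization only.

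## 6 Additional results

### 6.1 Groups of firms and outside options

Suppose the firms form several groups. Firms within a group are identical, and each group satisfies Assumption 1. Let $\underline U$ be the payoff from the optimal price-only auction.

**Proposition 4.** *Some mechanism with at most $k$ favorites in each group, and equal treatment of the other firms of each group, yields at least $\underline U+\rho_k(U^*-\underline U)$.*

An outside option worth zero is a group of one firm with $Q=\{0\}$ and $V=C^P=0$. In its presence $\underline U\ge0$, so $k$ favorites secure the fraction $\rho_k$ of the buyer's entire optimal payoff.

### 6.2 Computing a nearly optimal mechanism

Let $\Delta=\bar x-\underline x$. We count an arithmetic operation, a power, or an integral of $K(\cdot,p)$ over an interval as one step.

**Proposition 5.** *For every $r\ge2$, a profile with at most $r$ classes and value at least $U^*-5\Delta/r^2$ can be found in $r^{O(r)}$ steps, regardless of $n$.*

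## 7 Conclusion

Optimal favoritism has a simple general form, a ranking of the firms, but its details are computationally intractable. Those details are worth little. The step from no favorite to one raises the buyer's guarantee from zero to more than four fifths, and a few classes recover almost all of the rest.

Our results rely on a single contract, one-dimensional types and monotone virtual costs. The sharp guarantees without these assumptions remain open, as does the exact constant in Theorem 3.

# Appendix

## A Proofs for Sections 2 and 3

**Proof of Lemma 1.** Let $q=\hat q(z,\theta)$ and $q'<q$. Since $q$ is the smallest maximizer,
$$z\,[x(q,\theta)-x(q',\theta)]>\tilde C^I(q,\theta)-\tilde C^I(q',\theta)\ge0.$$
In particular, the bracket is positive. Raising $z$ or lowering $\theta$ weakly raises the left side and weakly lowers the middle term. So $q'$ remains suboptimal, and $\hat q$ is monotone.

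Positivity of the bracket gives $X(z,\theta)\ge x(0,\theta)$. For $\theta'\le\theta$ it also gives
$$X(z,\theta')\ge x(\hat q(z,\theta),\theta')\ge X(z,\theta).$$
Finally, $\varphi(\cdot,\theta)$ is convex, vanishes at $0$, and has the subgradient $X(z,\theta)$ at $z$. The remaining claims follow. ∎

**Proof of Lemma 2.** Put $R(q,z,\theta)=zC^P_\theta(q,\theta)+C^I_\theta(q,\theta)$. This function is nonnegative and nondecreasing in $q$ and $z$.

A firm's equilibrium profit is a maximum of uniformly Lipschitz functions of its type. The envelope theorem (Milgrom and Segal, 2002) therefore gives
$$\Pi_i(\theta)=\Pi_i(1)+\int_\theta^1R(q_i(u),z_i(u),u)\,du.\tag{8}$$
After integration by parts, the buyer's payoff is
$$\sum_i\int_0^1\big[z_i(\theta)\,x(q_i(\theta),\theta)-\tilde C^I(q_i(\theta),\theta)\big]d\theta-\sum_i\Pi_i(1).$$
The bound follows from (1) and $\Pi_i(1)\ge0$.

Now let each $z_i$ be nonincreasing. By Lemma 1, so is $q_i(\theta)=\hat q(z_i(\theta),\theta)$. Define $\Pi_i$ by (8) with $\Pi_i(1)=0$, and ask the firms for their types.

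A firm that reports $\tau$ and shows quality $q_i(\tau)$ receives the given allocation and the transfer
$$\Pi_i(\tau)+z_i(\tau)C^P(q_i(\tau),\tau)+C^I(q_i(\tau),\tau).$$
A firm that shows any other quality receives nothing, and its share passes equally to the others. Such a deviation earns at most zero. Type $\theta$ who imitates $\tau$ earns
$$\Pi_i(\tau)+\int_\theta^\tau R(q_i(\tau),z_i(\tau),u)\,du\le\Pi_i(\theta),$$
by monotonicity of $R$, $q_i$ and $z_i$. ∎

**Proof of Proposition 1.** Let $\Gamma(v,\theta)=\int_{\underline x}^vc(y,\theta)\,dy$. By Lemma 1 and Fubini's theorem,
$$\varphi(z,\theta)=z\underline x+\int_{\underline x}^{\bar x}(z-c(y,\theta))^+dy.$$
Hence, for every $v\in[\underline x,\bar x]$,
$$\varphi(z,\theta)\ge zv-\Gamma(v,\theta),\quad\text{with equality at }v=X(z,\theta).\tag{9}$$

For any functions $x_i:[0,1]\to[\underline x,\bar x]$, put $p_i(y)=\Pr(x_i(\theta)>y)$. Then
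$$\mathbb E\max_ix_i(\theta_i)=\underline x+\int\Big[1-\prod_i(1-p_i)\Big]dy.$$
Because $c$ is nondecreasing in $\theta$,
$$\mathbb E\,\Gamma(x_i(\theta),\theta)=\int\!\!\int_{\{\theta:\,x_i(\theta)>y\}}c(y,\theta)\,d\theta\,dy\ \ge\ \int K(y,p_i(y))\,dy,$$
with equality when $x_i$ is nonincreasing.

Given a mechanism, take $x_i(\theta)=X(z_i(\theta),\theta)$. By Lemma 2 and (9), its payoff is at most
$$\mathbb E\max_ix_i(\theta_i)-\sum_i\mathbb E\,\Gamma(x_i(\theta_i),\theta_i)\le W(\mathbf p).$$
Firms in one class have the same $z_i$, and hence the same $p_i$.

Conversely, take a profile that is equal within classes. Its indices are nonincreasing, and $\Pr(x_i(\theta)>y)=p_i(y)$ for almost every $y$. The induced $z_i$ are nonincreasing. By Lemma 2 and (9), they yield a payoff of at least $W(\mathbf p)$, in a mechanism that is symmetric within classes.

A maximizer of $W$ exists by Helly's selection theorem and dominated convergence. ∎

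**Proof of Proposition 2.** Let firm $i$'s accepted scores be the values of its index $x_i$, and use the tie-breaking rule of the induced outcome. Suppose that its rivals bid their indices. Drop the subscript $i$. Bidding the score $x(\tau)$ then wins with probability $z(\tau)$.

Set $s(0)=0$. Define $s'$ by (4) for $q<q(0)$, and by $s'(q)=C^P_q(q,0)$ otherwise.

We first check that this is well defined. If $q<q(\theta)$, then $z(\theta)>0$. Convexity of $C^I$, increasing differences and optimality in (1) give
$$C^I_q(q,\theta)\,(q(\theta)-q)\le\tilde C^I(q(\theta),\theta)-\tilde C^I(q,\theta)\le z(\theta)\,[x(q(\theta),\theta)-x(q,\theta)].$$
Thus (4) is bounded. It is also lower semicontinuous, hence measurable.

Let $\psi(q,z,u)=z\,(s(q)-C^P(q,u))-C^I(q,u)$. It has two properties.

- If $z\ge z(u)$, then $\psi$ is nondecreasing in $q$ on $[0,q(u)]$. To see this, take $\theta=u$ in (4).
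- If $z\le z(u)$, then $\psi$ is nonincreasing in $q$ above $q(u)$. Every $\theta$ in (4) then satisfies $\theta<u$ and $z(\theta)\ge z$, and marginal costs are nondecreasing in the type. The case $q\ge q(0)$ is immediate.

In particular, $q(u)$ maximizes $\psi(\cdot,z(u),u)$.

Put $\Psi(z,u)=\max_q\psi(q,z,u)$. By the envelope theorem, $-\Psi_u=R(q,z,u)$ almost everywhere, at any maximizer $q$. Fix $z=z(\tau)$. For $u<\tau$, some maximizer is at most $q(u)$, so $-\Psi_u\le R(q(u),z(u),u)$. For $u>\tau$, some maximizer is at least $q(u)$, and the inequality is reversed. Integrating and using (8),
$$\Psi(z(\tau),\theta)-\Psi(z(\tau),\tau)\le\Pi(\theta)-\Pi(\tau)\quad\text{for all }\theta,\tau.\tag{10}$$

Define
$$b(x(\tau))=\Pi(\tau)-\Psi(z(\tau),\tau)+z(\tau)x(\tau).$$
Two types with the same index have the same $z$, and (10) applied in both directions shows that they give the same value of $b$.

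Type $\theta$ who bids the score $x(\tau)$ with any quality $q$ earns
$$\psi(q,z(\tau),\theta)-\Psi(z(\tau),\tau)+\Pi(\tau).$$
By (10), this is at most $\Pi(\theta)$, with equality at $\tau=\theta$ and $q=q(\theta)$. A rejected bid earns at most zero. ∎

**Proof of Theorem 1.** Take a maximizer of $W$ and sort $p_1(y),\dots,p_n(y)$ at every level. This preserves both monotonicity in $y$ and the value of $W$. We may thus assume $x_1\ge\dots\ge x_n$.

With ties going to the lower-numbered firm,
$$z_i(\theta)=\prod_{j<i}\Pr(x_j<x_i(\theta))\prod_{j>i}\Pr(x_j\le x_i(\theta)).$$
Compare $z_i(\theta)$ with $z_{i+1}(\theta)$. Each factor with $j\ne i,i+1$ is weakly larger for firm $i$. For the remaining factor,
$$\Pr(x_{i+1}\le x_i(\theta))\ge1-\theta\ge\Pr(x_i<x_{i+1}(\theta)).$$
Hence $z_i\ge z_{i+1}$. Lemma 1 then ranks the qualities, and (8) ranks the profits. The last claim is Proposition 2. ∎

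## B Proofs for Section 4

**Proof of Lemma 3.** For $0\le\tau<a_1$, replace every $a_i$ by $\min(a_i,\tau)$. Let $A(\tau)$ and $B(\tau)$ be the resulting left and right sides of the inequality. Both are positive, continuous and piecewise smooth, and $A(0)=B(0)=1$. It suffices to show that
$$-A'/A\ge-B'/B$$
whenever $\tau$ differs from every $a_i$. The claim then follows by letting $\tau\uparrow a_1$.

Fix such a $\tau$, and put
$$j=\#\{i:a_i>\tau\},\qquad m=\rho j,\qquad o=\frac{\tau}{1-\tau}.$$

*The right side.* Let $P=\prod_i(1-\min(a_i,\tau))$. Then $P'=-j(1+o)P$ and $1/P\ge(1+o)^j\ge1+jo$. Therefore
$$-\frac{B'}B=\frac{(1+o)\,m}{\rho+(1-\rho)/P}\le\frac{(1+o)\,m}{1+(j-m)o}=(1+o)\Big[m-\frac{m(j-m)\,o}{1+(j-m)o}\Big].$$

*The left side.* Let $\pi_l$ be the fraction of window $l$ that lies in $(0,j]$. The average over that window is at least $\pi_l\tau$, and it grows at the rate $\pi_l$. With $b$ as in (6), we have $\pi_l=1$ for $l<b$ and $\pi_l=0$ for $l>b$. Write $\pi=\pi_b$, so that $m=N_{b-1}+n_b\pi$. Then
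$$-\frac{A'}A\ge\sum_l\frac{n_l\pi_l}{1-\pi_l\tau}=(1+o)\Big[m-\frac{n_b\pi(1-\pi)\,o}{1+(1-\pi)o}\Big].$$

*Comparison.* It remains to verify that
$$n_b\pi(1-\pi)\,\big[1+(j-m)o\big]\le m(j-m)\,\big[1+(1-\pi)o\big].$$
Both sides are affine in $o$. The inequality between the constant terms is (6). The inequality between the slopes follows from $n_b\pi\le m$. ∎

**Proof of Proposition 3.** Take an optimal profile with $p_1\ge\dots\ge p_n\ge p^0$. Put $p(y,s)=p_{\lceil s\rceil}(y)$ for $0<s\le n$, and $p(y,s)=p^0(y)$ for $s>n$. Give every firm in class $b$ the average $\bar p_b(y)$ of $p(y,\cdot)$ over window $b$. These functions are nonincreasing in $y$, so they form a profile.

Window $b$ has length $n_b/\rho$, and $K(y,p^0(y))=0$. By Jensen's inequality,
$$\sum_bn_bK(y,\bar p_b)\le\rho\sum_iK(y,p_i).$$

Next write $1-p_i=(1-p^0)(1-a_i)$, taking $a_i=0$ if $p^0=1$. Then $1-\bar p_b=(1-p^0)(1-\bar a_b)$, and Lemma 3 gives
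$$\prod_b(1-\bar p_b)^{n_b}\le(1-\rho)(1-p^0)^n+\rho\prod_i(1-p_i).$$
Substituting both inequalities into (3) yields $W(\bar{\mathbf p})\ge(1-\rho)\underline U+\rho U^*$. Apply Proposition 1. ∎

**Proof of Lemma 4.** The levels run over $[-1,1]$.

For $y\in[-1,0)$, efficient types have $c=0$, and the others have $c=1-\delta m(y+1)$. For small $\delta$, the latter exceeds $(1-\delta)^{n-1}$, since $\max m<n-1$. Once all $p_i\ge\delta$, the marginal benefit of any further entry is at most $(1-\delta)^{n-1}$. So $p_i=\delta=p^0$ is optimal at these levels.

For $y\in[0,1)$, we have $p^0=0$. Efficient types have $c=1-\delta m(y)$, and the others have $c=1$. By (★), we may write $p_i=\delta\pi_i$ with $\pi_i\le1$. The integrand in (3) is then
$$1-\prod_i(1-\delta\pi_i)-(1-\delta m)\,\delta\mu=\delta^2\Big[m\mu-\sum_{i<j}\pi_i\pi_j\Big]+O(\delta^3),$$
uniformly in $\pi$. These choices preserve monotonicity and equality within classes, and (7) follows. ∎

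**Proof of Theorem 2.** *The guarantee.* The cases $k=0$ and $k\ge n-1$ are trivial. Otherwise we verify (6) for $\rho=\rho_k$.

For a singleton class, put $\pi=m-N_{b-1}\in(0,1]$. We have $\pi\le m$. Since $j$ is an integer greater than $N_{b-1}$, we also have $1-\pi\le j-m$. Thus (6) holds for singletons, for every $\rho$.

For the large class, the left side of (6) is at most $m-k$. It is therefore enough that
$$\rho(1-\rho)j^2-\rho j+k\ge0$$
for all integers $j$. At $\rho=\rho_k$, the roots of this quadratic are $2k+1$ and $(2k+1)\sqrt{k/(k+1)}$. The second root lies in $(2k,2k+1)$, so no integer lies strictly between the two. Apply Proposition 3.

*Sharpness.* Use Lemma 4 with a constant $m$. With $k$ favorites, $\sum_i\pi_i^2\le k+\mu^2/(n-k)$. Maximizing over $\mu$ shows that the value (7) is at most
$$\frac{m^2}2\cdot\frac{n-k}{n-k-1}+\frac k2.$$

For $k\ge1$, put $\sigma=\sqrt{k(k+1)}$ and $m=k+\sigma$. As $n\to\infty$, the bound tends to $(m^2+k)/2=m\sigma$. Without restrictions, setting $\pi_i=1$ for $2k+1$ firms and $\pi_i=0$ for the others yields $(2k+1)\sigma$. The ratio is $m/(2k+1)=\rho_k$.

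For $k=0$, the bound is at most $m^2$, while setting $\pi_1=1$ alone yields $m$. Let $m\to0$. ∎

**Proof of Theorem 3.** *Upper bound.* The case $r=1$ is trivial. For $r=2k$, take
$$N_b=b\quad(b\le k),\qquad N_b=\Big\lceil\frac{k^2}{2k-b}\Big\rceil\quad(k<b<2k),\qquad N_{2k}=n.$$
Cap these numbers at $n$ and discard empty classes.

Singletons satisfy (6), as shown above. Consider a nonempty class with $b>k$, and write $u=N_{b-1}$ and $v=N_b$. Before rounding, consecutive reciprocals differ by at most $1/k^2$. Rounding up a number that is at least $k$ lowers its reciprocal by at most $1/k^2$. Hence $1/u-1/v\le2/k^2$, and
$$\frac{(m-u)(v-m)}{v-u}=m^2\,\frac{(1/u-1/m)(1/m-1/v)}{1/u-1/v}\le\frac{m^2}4\Big(\frac1u-\frac1v\Big)\le\frac{m^2}{2k^2}.$$
The right side of (6) equals $m^2(1-\rho)/\rho$. So (6) holds with $1-\rho=1/(2k^2+1)$. This loss is at most $3/r^2$, both for $r=2k$ and for $r=2k+1$.

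*Lower bound.* Use Lemma 4 with $M=4(r+1)$, $n=M+2$ and $m(y)=M(1-y)$. Put $w=m+1/2$. The integrand in (7) equals $w^2/2-\ell$, where
$$\ell=\frac12\Big[(\mu-w)^2+\sum_i\pi_i(1-\pi_i)\Big].$$

The integrand is affine in each $\pi_i$. Without restrictions, it is therefore maximized by setting $\pi_i=1$ for $\lceil m\rceil$ firms and $\pi_i=0$ for the others. This gives $\int\ell=1/24$ and the value $(M+1)(2M+1)/12\le M^2/5$.

Now take any partition into at most $r$ classes. Round each $\pi_i$ to the nearer of $0$ and $1$, and let $\hat\mu$ be the sum of the rounded values. Each class switches at most once as $y$ grows, so $\hat\mu$ takes at most $r+1$ values. Since $w$ is uniform on an interval of length $M$,
$$\int_0^1|w-\hat\mu|\,dy\ge\frac M{4(r+1)}=1.$$
On the other hand, using $|t|\le1/8+2t^2$,
$$|w-\hat\mu|\le|w-\mu|+2\sum_i\pi_i(1-\pi_i)\le\frac18+4\ell.$$
Thus $\int\ell\ge7/32$. In the limit $\delta\to0$, the relative loss is at least
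$$\Big(\frac7{32}-\frac1{24}\Big)\frac5{M^2}=\frac{85}{1536\,(r+1)^2}>\frac1{20(r+1)^2}.$$
There are finitely many partitions, so a small $\delta$ works for all of them. ∎

## C Proofs for Section 5

We reduce from the following problem.

> **(S)** Given integers $0=a_0<a_1<\dots<a_t=L$, a target $T$ and a number $d\ge2$ in unary, is $T$ a sum of $d$ terms from the list, with repetitions allowed?

Problem (S) is NP-hard even when $T\equiv-1\pmod d$. Indeed, take an instance of Subset Sum with positive weights $w_1,\dots,w_v$ and target $B$; that problem is NP-hard (Karp, 1972). Put $d=v+1$. List $0$ and the pairs
$$(d+1)^{i-1},\qquad(d+1)^{i-1}+d\,w_i(d+1)^v\qquad(i=1,\dots,v),$$
and set $T=\sum_{i=1}^v(d+1)^{i-1}+dB(d+1)^v$.

A sum of $d$ terms has no carries in its lowest $v$ digits in base $d+1$. So it equals $T$ exactly when it uses one number from each pair and the selected weights sum to $B$.

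We may also assume $L\le T<dL$. Numbers above $T$ can be discarded, and the answer is no if $T>dL$.

**Proof of Theorem 4, part 1.** Put $n=d+1$, $D=nL$ and $\delta=1/(16D^4)$.

*The environment.* For $l=1,\dots,t$, the $l$-th **efficient cell** of types is $(\delta a_{l-1},\delta a_l]$. Let $\lambda_l=a_l-a_{l-1}$ and $\bar a_l=(a_{l-1}+a_l)/2$. Set $\tilde C^P=\delta\bar a_l$ on cell $l$, and $\tilde C^P=2$ on the **last cell** $(\delta L,1]$.

Let $z_0=1-\delta T$ and
$$H(z)=\frac{z^2}2+\beta(z),\qquad\beta(z)=\frac12\Big(\frac{\delta^2}4-(z-z_0)^2\Big)^+.$$
Thus $H$ replaces one arc of the parabola by its chord, and is convex. Take $Q=[0,1]$ and $g(q)=\max_{z\in[0,1]}(qz-H(z))$. This function equals $q^2/2$ outside $(z_0-\delta/2,z_0+\delta/2)$ and has two linear pieces inside. We obtain $\varphi(z,\theta)=H(z)-\tilde C^P(\theta)z$.

*Reduction to lists.* For $y<-\delta L$, efficient cells have $c=0$. For $y\ge-1$, the last cell has $c=1$. By (★), some optimal profile satisfies $p_i\ge\delta L$ for $y<-\delta L$ and $p_i\le\delta L$ for $y\ge-1$.

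Draw independent uniform numbers $\omega_i\in[0,1]$. Round each $p_i(y)$ to an endpoint of its cell, rounding up when its relative position in the cell exceeds $\omega_i$. This preserves monotonicity in $y$. It also preserves $W$ in expectation, because the integrand is affine in each $p_i$ within a cell.

Hence some optimal profile has indices that are constant on cells, with all efficient cells strictly above all last cells. Break ties by firm and then by cell. By (9) and Lemma 2, $U^*$ is the best payoff from a **list**. A list is an ordering of the (firm, cell) pairs in which each firm's cells appear in increasing order and all last cells come at the end. The first realized pair wins.

*The payoff of a list.* For an efficient pair $(i,l)$, let $l_j$ be the number of cells of rival $j$ that precede it. Put $s=\sum_{j\ne i}a_{l_j}$. The pair wins with probability $z=\prod_{j\ne i}(1-\delta a_{l_j})$, so
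$$0\le z-(1-\delta s)\le\delta^2D^2/2\le\delta/4.\tag{11}$$

The last cells contribute the same amount in every list. The sum of $\delta\lambda_lz$ over efficient pairs is always $1-(1-\delta L)^n$. Since $z^2/2=z-1/2+(1-z)^2/2$, the payoff is a constant plus
$$\delta\sum_{(i,l)}\lambda_l\Big[\frac{(1-z)^2}2+\delta\bar a_l(1-z)+\beta(z)\Big].$$

Replace $1-z$ by $\delta s$ in the first two terms. By (11), this raises the total by an amount between $0$ and $\delta^4D^4/2=\delta^3/32$. These two terms then contribute
$$\delta^3\sum_{(i,l)}\int_{a_{l-1}}^{a_l}\frac{(s+u)^2-u^2}2\,du=\delta^3\,\frac{D^3-nL^3}6,$$
because the intervals $[s+a_{l-1},s+a_l]$ tile $[0,D]$. This does not depend on the list.

Thus there is a rational number $\Lambda$, computable in polynomial time, such that every list pays
$$\Lambda+\delta\sum_{(i,l)}\lambda_l\beta(z)-e\qquad\text{for some }e\in[0,\delta^3/32].$$
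By (11), $\beta(z)=0$ if $s\ne T$, and $\beta(z)\ge3\delta^2/32$ if $s=T$.

If (S) has no solution, no pair has $s=T$, so $U^*\le\Lambda$. If it has one, list the corresponding cells of firms $2,\dots,n$ first, followed by the first cell of firm 1. That pair has $s=T$, so $U^*\ge\Lambda+\delta^3/16$. ∎

**Proof of Theorem 4, part 2.** Put $n=d$, $D=nL$, $\eta=1/(4n^3)$ and $\delta=1/(2n^2D^3)$.

*The environment.* Call $a_0,\dots,a_t$ and $T/n$ the **nodes**. The node $T/n$ lies in $(0,L)$, at distance at least $1/n$ from every integer. Let $h$ be linear between consecutive nodes, with
$$h(a_l)=a_l^2/2,\qquad h(T/n)=(T/n)^2/2+\eta.$$
Since $\eta\le1/(2n^2)$, the function $h$ is convex, with slopes in $[0,L]$.

Take $Q=\{0,1\}$, $V(q)=q$, $C^P=0$ and $\tilde C^I=q\,\kappa(\theta)$. Here $\kappa(\theta)=1-\delta T+\delta h'(\theta/\delta)$ for $\theta\le\delta L$, and $\kappa=2$ otherwise.

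At every level $y\in[0,1)$ we have $c=\min(\kappa,1)$. Constant profiles are therefore optimal, with or without symmetry. By (★), write $p_i=\delta\pi_i$ with $\pi_i\le L$, and put $\mu=\sum_i\pi_i$. The Bonferroni inequalities give
$$\frac W{\delta^2}=\frac{T^2}2-\ell(\pi)+e,\qquad0\le e\le\frac{\delta D^3}6=\frac1{12n^2},$$
where
$$\ell(\pi)=\frac{(\mu-T)^2}2+\sum_i\Big(h(\pi_i)-\frac{\pi_i^2}2\Big).$$
Every term of $\ell$ is nonnegative.

*If (S) has no solution.* The function $W$ is affine in each $\pi_i$ between nodes, so it is maximized at a vector of nodes. The symmetric vector with all entries $T/n$ has $\ell=1/(4n^2)$.

Any other vector of nodes has $|\mu-T|\ge1/n$. Indeed, if it uses $T/n$ at all, then $\mu$ is not an integer, because $T$ and $n$ are coprime. If it does not, then $\mu$ is an integer other than $T$. Such a vector has $\ell\ge1/(2n^2)$, and the difference exceeds the error $e$. Hence $U^*=U_0$.

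*If (S) has a solution.* That solution has $\ell=0$. Consider a symmetric vector with entries $\pi$. If $|\pi-T/n|\ge1/(2n)$, then $\ell\ge1/8$. Otherwise $h(\pi)-\pi^2/2\ge\eta/2$, and $\ell\ge1/(8n^2)$. Both bounds exceed $1/(12n^2)$, so $U^*>U_0$. ∎

## D Proofs for Section 6

**Proof of Proposition 4.** The case $k=0$ is trivial. The proof of Proposition 1 does not use the fact that firms are identical. It applies with group-specific functions $K$ and $p^0$, on an interval of levels that covers all groups.

Sort an optimal profile within each group, and apply the construction of Proposition 3 to each group with $\rho=\rho_k$. Costs fall to at most a fraction $\rho$ of their level, as before. By Lemma 3, each group's product $P_g=\prod_{i\in g}(1-a_i)$ is replaced by a number that is at most $1-\rho+\rho P_g$.

For $P,P'\in[0,1]$,
$$(1-\rho+\rho P)(1-\rho+\rho P')=1-\rho+\rho PP'-\rho(1-\rho)(1-P)(1-P').$$
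By induction, $\prod_g(1-\rho+\rho P_g)\le1-\rho+\rho\prod_gP_g$. The rest of the proof of Proposition 3 is unchanged. ∎

**Proof of Proposition 5.** The partition in Theorem 3 loses at most $3\Delta/r^2$. Start from its optimal profile and round it twice.

First, divide the levels into $r^2$ equal intervals. On each, replace $p_b$ by its value at the right endpoint. Costs do not rise. The benefit $1-\prod_b(1-p_b)^{n_b}$ is monotone in $y$ and lies in $[0,1]$, so its integral falls by at most $\Delta/r^2$.

Second, lower $p_b$ so that $1-(1-p_b)^{n_b}$ is rounded down to a multiple of $r^{-3}$. Costs again do not rise, and the benefit falls by at most $r^{-2}$ at each level.

Both operations preserve monotonicity. The best profile of the resulting form is a longest path through $r^2$ layers, each with at most $(r^3+1)^r$ nodes. Dynamic programming finds it in $r^{O(r)}$ steps. ∎
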